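\documentclass[a4paper]{article}

\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\dist}{\mathbf{dist}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\polylog}{\mathrm{polylog}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}

\title{On the optimal stretch for the\\ nearest colored node problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be an undirected graph on $n$ vertices, each carrying one of $\sigma$ colors. A Color Distance Oracle (or Vertex-label Distance Oracle) estimates the distance from a query vertex to the nearest vertex of a query color. In space $O(kn\sigma^{1/k})$, the best stretch known for fast queries has been $4k-5$ since 2012. Stretch $2k-1$, the bound for ordinary distance oracles, is known only with query time polynomial in $\sigma$.

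We prove that $4k-5$ is optimal for every fixed $k\ge 3$, unless a classical bound in range searching can be broken. An oracle with stretch below $4k-1$, space $n\sigma^{1/k-\epsilon}$ and polylogarithmic query time would answer hyperplane emptiness queries on $M$ integer hyperplanes in polylogarithmic time and space $M^{D-\Delta}$, for every constant $\Delta$ and all large dimensions $D$. The best known exponent is $D$. A fast oracle with stretch $2k-1$ and space $n\sigma^{1/k}$, for any one $k\ge3$, would already give truly subquadratic space for point-on-line queries in the plane.

We then remove the hypothesis for labeling schemes, where a query sees one record of the vertex and one record of the color. We determine the exact trade-off between the exponents of the two record sizes, for every fixed stretch of at least $3$. In particular, stretch $4k-5$ is unconditionally optimal when vertex records are short, as they are in the known fast oracles.
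\end{abstract}

\section{Introduction}

An instance of the static nearest colored node problem is an undirected graph $G=(V,E)$ on $n$ vertices, a set $C$ of $\sigma\le n$ colors, and one color for each vertex. After preprocessing, a query names a vertex $v$ and a color $c$, and asks for the distance $\dist(v,c)$ from $v$ to the set $V_c$ of vertices of color $c$. A data structure whose answer always lies between $\dist(v,c)$ and $t\cdot\dist(v,c)$ is a \textit{Color Distance Oracle} of stretch $t$. Hermelin, Levy, Weimann and Yuster \cite{HLWY} introduced these structures under the name Vertex-label Distance Oracles. Chechik \cite{Chechik} showed that space $O(kn\sigma^{1/k})$ suffices for stretch $4k-5$ and query time $O(k)$, and Probst \cite{Probst} lowered the query time to $O(\log k)$.

For the distance between two given vertices, Thorup and Zwick \cite{TZ} obtain stretch $2k-1$ in space $O(kn^{1+1/k})$. Their query works from both endpoints, while a color query does not know its second endpoint. Whether this must cost a factor of two in the stretch is the basic open question about Color Distance Oracles. Neiman and Spector \cite{NS} recently reached stretch $2k-1$ in space $O(kn\sigma^{1/k})$, but their query scans about $\sigma^{1/k}$ vertices. Their result also shows that no counting argument can separate $4k-5$ from $2k-1$. A separation has to use the query time.

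In this article, we give such a separation by a reduction from \textit{hyperplane emptiness}, the problem of storing $M$ hyperplanes in dimension $D$ so that one can tell whether a query point lies on any of them. The best space exponent known for polylogarithmic query time is $D$ \cite{Clarkson,Chazelle}. We assume only that this exponent cannot be lowered by an amount that tends to infinity with $D$ (Hypothesis~\ref{hyp:high}). Under this assumption, Chechik's trade-off is tight at every stretch: for $k\ge2$ and $4k-5\le t<4k-1$, the optimal exponent of $\sigma$ in the space of an oracle with stretch $t$ and polylogarithmic query time is exactly $1/k$. For example, stretch $5$ needs essentially the same space $n\sigma^{1/2}$ as stretch $3$, although $n\sigma^{1/3}$ suffices with slow queries. To rule out stretch $2k-1$ for every $k\ge3$, it is also enough to assume that point-on-line queries in the plane need essentially quadratic space (Hypothesis~\ref{hyp:plane}). Table~\ref{tab:oracles} compares these bounds with the known oracles.

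\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\textbf{Stretch} & \textbf{Space} & \textbf{Query Time} & \textbf{Ref}\\ \hline
$4k-5$ & $O(kn\sigma^{1/k})$ & $O(k)$ & \cite{Chechik}\\
$4k-5$ & $O(kn\sigma^{1/k})$ & $O(\log k)$ & \cite{Probst}\\
$2k-1$ & $O(kn\sigma^{1/k})$ & $O(\sigma^{1/k}\log n)$ & \cite{NS}\\ \hline
$<4k-1$ & exponent $\ge 1/k$ & $\polylog(n)$ & \textbf{New}, Hyp.~\ref{hyp:high}\\
$<2k+1$ & exponent $\ge 2/(k+1+\lfloor k/2\rfloor)$ & $\polylog(n)$ & \textbf{New}, Hyp.~\ref{hyp:plane}
\end{tabular}
\caption{Upper and lower bounds for Color Distance Oracles on general graphs. The lower bounds are on the exponent $\alpha$ in a space bound $n^{1+o(1)}\sigma^\alpha$.}
\label{tab:oracles}
\end{table}

Earlier lower bounds do not reach this range. Probst \cite{Probst} bounds the query time from below on paths, where the stretch plays almost no role. For ordinary distance oracles, the cell-probe bound of Sommer, Verbin and Yu \cite{SVY} weakens as the query time grows, and the space bounds from set intersection \cite{CP,PR,PRT} concern stretch below $3$. Kadria and Roditty \cite{KR} prove tight bounds for pivot-based distance oracles on sparse graphs, assuming a girth conjecture. We use no girth conjecture.

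Our second result is unconditional. A \textit{labeling scheme} stores one record per vertex and one per color, and answers the query $(v,c)$ from the records of $v$ and $c$. All three oracles in Table~\ref{tab:oracles} can be laid out in this way. The two fast ones have vertex records of $O(k)$ words. Suppose that each vertex record has about $\sigma^\tau$ bits and that the color records have about $n\sigma^\alpha$ bits in total, where $\tau\le\alpha$. We prove that a stretch in $[2k-1,2k+1)$ is achievable if and only if
\[
(\lfloor k/2\rfloor+1)\,\alpha+(\lceil k/2\rceil-1)\,\tau\ \ge\ 1 .
\]
Setting $\tau=0$ shows that the stretch of \cite{Chechik,Probst} is optimal among schemes with short vertex records. Setting $\alpha=1/k$ shows that the long vertex records of \cite{NS} are necessary for every $k\ge3$.

Both lower bounds come from one family of bipartite graphs. A query vertex has $p$ neighboring hubs, too many to scan, and a hub serves up to $p^d$ query vertices. For large $d$, the number of colors within reach therefore grows substantially only at every second step, which is the source of the additional factor two. We keep equal colors far apart with a finite group of triangular polynomial maps on the color set. The use of triangular equations to exclude short closed walks goes back to Wenger \cite{Wenger} and to Lazebnik and Ustimenko \cite{LU}. We use field norms, as in the norm graphs of Koll\'ar, R\'onyai and Szab\'o \cite{KRS}, to allow very different degrees on the two sides. Reading a distance query as an intersection query is the idea of \cite{SVY,CP,PR}, and storing information in deleted edges is the argument used in \cite{TZ}.

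Our results have two limits. The bounds for general oracles are conditional, and their hypotheses are not among the usual ones of fine-grained complexity. We therefore state these bounds as reductions. Also, $k$ is fixed and our hard instances have $\sigma=n^{\gamma}$ for a small constant $\gamma>0$. We say nothing about the case where $\sigma$ is close to $n$.

\section{Preliminaries}

We work on a word RAM whose word length is logarithmic in the input size, and we count space in words. Preprocessing time is unrestricted. The parameters $k$, $\epsilon$ and all dimensions are constants, on which asymptotic notation may depend. Bounds on the query time are nondecreasing and at most $n^{o(1)}$. We take queries to be deterministic. An oracle that errs on each query with probability $1/3$ can be made deterministic by storing $O(\log n)$ copies with suitably fixed coins and returning the median. This costs logarithmic factors only. We also use the following notions and facts.

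\medskip\noindent\textbf{Hyperplane Emptiness.} The input consists of $M$ nonconstant affine functions $\ell_1,\dots,\ell_M$ on $\mathbb{Z}^D$ with integer coefficients. A query is a point $u\in\mathbb{Z}^D$, and asks whether $\ell_i(u)=0$ for some $i$. Coefficients and coordinates have absolute value at most $M^\lambda$. When we say that the problem can be solved within certain bounds, we mean that this holds for every constant $\lambda$. The case $D=2$ is the online form of Hopcroft's problem. Point location in the arrangement gives space $O(M^D)$ and query time $O(\log M)$ \cite{Chazelle}.

\begin{hypothesis}\label{hyp:high}
There is a constant $\Delta$ such that, for infinitely many $D$, hyperplane emptiness in dimension $D$ cannot be solved in space $O(M^{D-\Delta})$ with polylogarithmic query time.
\end{hypothesis}

\begin{hypothesis}\label{hyp:plane}
There is no $\delta>0$ for which hyperplane emptiness in the plane can be solved in space $O(M^{2-\delta})$ with polylogarithmic query time.
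\end{hypothesis}

Erickson \cite{Erickson} proved the analogous statements, with $\Delta=1$, for real inputs and the class of geometric data structures known as partition graphs. On the word RAM they are open. The recent refutation of the 3SUM and APSP hypotheses \cite{AV} calls for caution with any assumption of this kind, but we know of no consequence of it for these two statements.

\medskip\noindent\textbf{Random primes.} By Chebyshev's estimate, $[P,2P]$ contains $\Omega(P/\log P)$ primes. If $P=M^{\Theta(1)}$, a nonzero integer of absolute value $M^{O(1)}$ is divisible by $O(1)$ of them. A uniformly random prime from $[P,2P]$ therefore divides it with probability $O((\log M)/P)$.

\medskip\noindent\textbf{Norm.} Let $p$ be a prime. We identify $\F_{p^j}$ with $\F_p^j$ by fixing a basis. The norm $\nu(z)\in\F_p$ of $z\in\F_{p^j}$ is the determinant of the $\F_p$-linear map $y\mapsto zy$. It is a polynomial of degree $j$ in the coordinates of $z$, and it vanishes only at $z=0$.

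\medskip\noindent\textbf{Shearer's inequality.} Let $\Ent$ denote binary entropy. Let $X=(X_i)_{i\in I}$ and $Y$ be finite random variables, and let $(I_c)_c$ be a family of subsets of $I$ in which every index appears $\mu$ times. Then $\sum_c\Ent(X_{I_c}\mid Y)\ge\mu\,\Ent(X\mid Y)$. This is the inequality of \cite{CGFS}, averaged over the values of $Y$.

\section{Colored graphs from lists of flats}
\label{sec:graph}

Fix integers $d\ge e\ge1$ and $r\ge1$, and put
\begin{equation}\label{eq:s}
s=d\,(1+\lceil r/2\rceil)+e\lfloor r/2\rfloor .
\end{equation}
Let $p$ be a prime. A \textit{flat} is an affine subspace of $\F_p^d$ of codimension $e$. For each flat $Z$ we fix an affine map $\pi_Z:\F_p^d\to\F_{p^e}$ whose zero set is $Z$. Each flat has $p^{d-e}$ points, and there are at most $p^{e(d+1)}$ flats. A \textit{list} is a set of at most $p^e$ flats, and it \textit{covers} the points that lie on one of its flats. Our goal is a graph in which color queries reveal which points are covered by which of many given lists.

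We begin with the colors. Let $K_j=\F_{p^d}$ for odd $j$ and $K_j=\F_{p^e}$ for even $j$, and let
\[
\Omega=\F_p^d\times K_1\times\dots\times K_r,\qquad |\Omega|=p^s .
\]
The \textit{height} of $(b,z_1,\dots,z_r)\in\Omega$ is the largest $j$ with $z_j\ne0$, or $0$ if there is none. We write $\bar b=(b,0,\dots,0)$. Two kinds of maps act on $\Omega$, and we call both \textit{shears}:
\begin{itemize}
\item For a flat $Z$ and a parameter $w\in\F_{p^d}$, the \textit{odd shear} $\varphi_{Z,w}$ replaces $z_j$ by $z_j+\nu(z_{j-1})\,w$ for all odd $j$. Here $z_0$ stands for $\pi_Z(b)$.
\item For a parameter $a\in\F_{p^e}$, the \textit{even shear} $\psi_a$ replaces $z_j$ by $z_j+\nu(z_{j-1})\,a$ for all even $j\ge2$.
\end{itemize}
All other coordinates stay as they are. A shear does not change the coordinates whose norms it reads, so
\[
\varphi_{Z,w}\,\varphi_{Z,w'}=\varphi_{Z,w+w'}\qquad\text{and}\qquad\psi_a\psi_{a'}=\psi_{a+a'} .
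\]
In particular, the inverse of a shear is a shear. Every even shear fixes every point $\bar b$. The odd shear $\varphi_{Z,w}$ fixes $\bar b$ if $b\in Z$, and for $b\notin Z$ the image of $\bar b$ determines $w$. Hence $\Phi_Z=\{\varphi_{Z,w}:w\in\F_{p^d}\}$ is a group of order $p^d$. Let $\Gamma$ be the group generated by all shears. The next two lemmas show that $\Gamma$ is small, and that a short alternating product of shears which moves $\bar b$ in its first step cannot return to height $0$.

\begin{lemma}\label{lem:group}
Every element of $\Gamma$ is given by $s$ polynomials over $\F_p$ in $s$ variables, each of degree at most $d^r$. In particular, $|\Gamma|\le p^{s\binom{s+d^r}{s}}$.
\end{lemma}
\begin{proof}
Give the coordinates of $b$ weight $1$ and the coordinates of $z_j$ weight $d^j$. Consider the polynomial maps in which each output coordinate has weighted degree at most its own weight. They are closed under composition. They include the shears, because $\nu(z_{j-1})$ has degree at most $d$ in variables of weight $d^{j-1}$. Thus they include all of $\Gamma$. The degree of a polynomial is at most its weighted degree, and there are $\binom{s+d^r}{s}$ monomials of degree at most $d^r$.
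\end{proof}

\begin{lemma}\label{lem:height}
Let $1\le m\le 2r$, and let $h_1,\dots,h_m$ be shears with nonzero parameters, where $h_i$ is odd for odd $i$ and even for even $i$. The odd shears may belong to different flats. If $h_1=\varphi_{Z,w}$ and $b\notin Z$, then $h_m\cdots h_1(\bar b)$ has positive height.
\end{lemma}
\begin{proof}
For $j\ge2$, a shear can change $z_j$ only if $z_{j-1}\ne0$. It therefore raises the height by at most one. Since its inverse is a shear, it also lowers the height by at most one.

Let $c_i=h_i\cdots h_1(\bar b)$. We claim that $c_i$ has height exactly $i$ for $i\le\min(m,r)$. This holds for $c_0=\bar b$. For $i\ge1$, the point $c_{i-1}$ has $z_i=0$ and $z_{i-1}\ne0$. When $i=1$, the latter is the assumption $\pi_Z(b)\ne0$. The shear $h_i$ adds to $z_i$ the product of $\nu(z_{i-1})$ and a nonzero parameter. So $z_i\ne0$ in $c_i$, which proves the claim and settles the case $m\le r$.

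Now let $m>r$. The shear $h_{r+1}$ has the wrong parity to change $z_r$, so $c_{r+1}$ still has height $r$. At most $r-1$ shears follow, and each lowers the height by at most one.
\end{proof}

We can now state the construction. Let $\kappa=d+de+s\binom{s+d^r}{s}$.

\begin{lemma}\label{lem:graph}
Let $N\ge p^\kappa$, and let $L_1,\dots,L_N$ be lists. There is an unweighted graph $G$ with $4N$ vertices and color set $C=\Omega\cup\{\bot\}$, together with vertices $v_1,\dots,v_N$ and injective maps $\chi_1,\dots,\chi_N:\F_p^d\to\Omega$, such that for all $x$ and $b$
\begin{equation}\label{eq:gap}
\dist(v_x,\chi_x(b))\ \begin{cases}=1&\text{if $L_x$ covers $b$,}\\ \ge 2r+3&\text{otherwise.}\end{cases}
\end{equation}
Each $\chi_x$ can be stored in $O(1)$ words and evaluated in $O(1)$ time. Moreover, for any sublists $L'_x\subseteq L_x$, one can delete edges of $G$ so that \eqref{eq:gap} holds for the lists $L'_x$ with the same maps $\chi_x$.
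\end{lemma}
\begin{proof}
Choose $g_1,\dots,g_N\in\Gamma$ independently and uniformly at random, and put $\chi_x(b)=g_x^{-1}(\bar b)$. This map is injective, and Lemma~\ref{lem:group} gives the bounds on storing and evaluating it.

An \textit{incidence} is a pair $(x,Z)$ with $Z\in L_x$. For each $x$, we number the flats of $L_x$ by distinct elements $a(x,Z)\in\F_{p^e}$. The \textit{frame} of the incidence $(x,Z)$ is
\[
f(x,Z)=\psi_{a(x,Z)}\,g_x\in\Gamma .
\]
Since even shears fix $\bar b$, we have
\begin{equation}\label{eq:frame}
f(x,Z)(\chi_x(b))=\bar b\qquad\text{for all }b\in\F_p^d .
\end{equation}
We partition the incidences into as few \textit{hubs} as possible, subject to the following rule. The incidences in a hub have the same flat $Z$, and their frames are pairwise distinct elements of one coset $\Phi_Zf$.

The graph has a vertex $v_x$ of color $\bot$ for each $x$. For each hub $y$ with flat $Z$ and each $b\in Z$, it has a vertex $(y,b)$ of color $f^{-1}(\bar b)$, where $f$ is the frame of any incidence in $y$. The choice of $f$ does not matter, because $\Phi_Z$ fixes $\bar b$. For each incidence $(x,Z)$ in $y$, we join $v_x$ to all the vertices $(y,b)$ with $b\in Z$.

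We first count vertices. Fix a flat $Z$, and let $N_Z$ be the number of lists that contain it. For $f\in\Gamma$, let $X_f$ be the number of incidences with flat $Z$ and frame $f$. This variable is binomial with mean $\mu=N_Z/|\Gamma|$, so its variance is at most $\mu$. The incidences with flat $Z$ and frames in a coset $Q$ of $\Phi_Z$ can be split into $\max_{f\in Q}X_f$ hubs, and
\[
\mathbb{E}\max_{f\in Q}X_f\ \le\ \mu+\Big(\sum_{f\in Q}\operatorname{Var}X_f\Big)^{1/2}\ \le\ \mu+\sqrt{p^d\mu}\ \le\ 2\mu+p^d .
\]
There are $|\Gamma|/p^d$ cosets, each hub has $p^{d-e}$ vertices, and $\sum_ZN_Z\le Np^e$. The expected number of vertices $(y,b)$ is thus at most
\[
p^{d-e}\sum_Z\Big(\frac{2N_Z}{p^d}+|\Gamma|\Big)\ \le\ 2N+p^{d+de}|\Gamma|\ \le\ 3N .
\]
We fix $g_1,\dots,g_N$ that achieve this bound, and add isolated vertices of color $\bot$ until there are $4N$ vertices.

It remains to prove \eqref{eq:gap}, which we do directly for sublists $L'_x$. Delete the edges of all incidences $(x,Z)$ with $Z\notin L'_x$. Fix $x$ and $b$, and let $c=\chi_x(b)$. If $b\in Z\in L'_x$ and $y$ is the hub of $(x,Z)$, then the neighbor $(y,b)$ of $v_x$ has color $c$ by \eqref{eq:frame}. Hence $\dist(v_x,c)=1$.

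Suppose next that $L'_x$ does not cover $b$, but that $\dist(v_x,c)<2r+3$. The graph is bipartite, so some vertex $(y,b')$ of color $c$ is within distance $2r+1$ of $v_x$. Merge the vertices of each hub into one. This gives a bipartite graph whose edges are the remaining incidences, and it contains a simple path from $v_x$ to $y$ with $m+1$ edges for some even $m\le2r$. Let $f_0,\dots,f_m$ be the frames of these edges in order.

For odd $i$, the frames $f_{i-1}$ and $f_i$ belong to two different incidences of one hub. By the rule for hubs, $f_i=h_if_{i-1}$ for an odd shear $h_i$ with nonzero parameter whose flat is that of the hub. For even $i\ge2$, they belong to two different incidences $(x',Z')$ and $(x',Z'')$ of one list. Then $f_i=h_if_{i-1}$, where $h_i$ is the even shear with parameter $a(x',Z'')-a(x',Z')\ne0$.

The flat $Z$ of the first hub on the path lies in $L'_x$, so $b\notin Z$. We have $f_0(c)=\bar b$ by \eqref{eq:frame}, and $f_m(c)=\bar{b'}$ because $(y,b')$ has color $c$. If $m=0$, this gives $b=b'\in Z$, a contradiction. If $m>0$, it gives $h_m\cdots h_1(\bar b)=\bar{b'}$, which has height $0$ and contradicts Lemma~\ref{lem:height}.
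\end{proof}

The graph may be disconnected and may leave some colors unused. To avoid this, add one vertex of each color and join every vertex to a new root by its own path of length $r+2$, coloring the root and the inner vertices of these paths with $\bot$. This adds $O(N)$ vertices and preserves \eqref{eq:gap}. If edges of weight zero are allowed, the graph can also be made sparse. Replace the vertices of each hub by a center with one pendant edge of weight zero per color, so that each incidence needs a single edge. For $e=1$ this leaves $O(Np)$ edges, far below the space bound that we prove next.

\section{Lower bounds for Color Distance Oracles}
\label{sec:oracles}

This section proves two reductions. Both need an oracle for unweighted undirected graphs only.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $0<\epsilon\le1/k$. Suppose that there is a Color Distance Oracle with stretch less than $4k-1$, space $n^{1+o(1)}\sigma^{1/k-\epsilon}$ and query time $T(n)$. Then for every constant $\Delta>0$ and all sufficiently large $D$, hyperplane emptiness in dimension $D$ can be solved in space $O(M^{D-\Delta})$ with query time $O(T(M^{O(1)})\log M)$. In particular, Hypothesis~\ref{hyp:high} rules out such an oracle with polylogarithmic query time.
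\end{theorem}

Chechik's oracle attains the exponent $1/k$ at stretch $4k-5$, so under Hypothesis~\ref{hyp:high} this exponent is optimal on the whole interval $[4k-5,4k-1)$. For $k\ge3$, the theorem with $k-1$ in place of $k$ shows that lowering the stretch below $4k-5$ by any amount raises the exponent to at least $1/(k-1)$.

\begin{theorem}\label{thm:plane}
Let $k\ge2$ and $0\le\alpha<2/(k+1+\lfloor k/2\rfloor)$. Suppose that there is a Color Distance Oracle with stretch less than $2k+1$, space $n^{1+o(1)}\sigma^{\alpha}$ and query time $T(n)$. Then for some $\delta>0$, hyperplane emptiness in the plane can be solved in space $O(M^{2-\delta})$ with query time $O(T(M^{O(1)})\log M)$.
\end{theorem}

The value $\alpha=1/k$ is admissible for every $k\ge3$. Hypothesis~\ref{hyp:plane} thus rules out stretch $2k-1$ with space $O(kn\sigma^{1/k})$ and polylogarithmic query time for all these $k$.

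Both proofs split one instance of hyperplane emptiness into many small instances over a finite field. These are then solved together by one oracle. We set $e=1$ in Section~\ref{sec:graph}, so that flats are hyperplanes, and keep the notation $s$ and $\kappa$.

\begin{lemma}\label{lem:many}
Suppose that there is a Color Distance Oracle with stretch less than $2r+3$, space $n^{1+o(1)}\sigma^\alpha$ and query time $T(n)$, where $\alpha\ge0$. Let $N\ge p^\kappa$, and let $\mathcal{L}_1,\dots,\mathcal{L}_N$ be families of at most $p$ affine functions $\F_p^d\to\F_p$ each. They can be stored in space $N^{1+o(1)}p^{\alpha s}$ so that, given $x$ and $b\in\F_p^d$, one can decide in time $O(T(4N))$ whether some function in $\mathcal{L}_x$ vanishes at $b$.
\end{lemma}
\begin{proof}
For each $x$, one bit records whether $\mathcal{L}_x$ contains the zero function, in which case the answer is always yes. Nonzero constant functions can be dropped. The zero sets of the remaining functions form a list $L_x$. We store the maps $\chi_x$ of Lemma~\ref{lem:graph} and an oracle for its graph, which has $n=4N$ and $\sigma=p^s+1$. By \eqref{eq:gap}, the list $L_x$ covers $b$ if and only if the oracle's answer to $(v_x,\chi_x(b))$ is less than $2r+3$.
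\end{proof}

Fix an instance $\ell_1,\dots,\ell_M$ of hyperplane emptiness. A \textit{test} is a randomly built data structure that always accepts a query point on one of the hyperplanes, and that rejects each other query point with probability at least $1/2$. There are only $M^{O(1)}$ query points. By a union bound, there is a choice of $O(\log M)$ tests such that every point off the hyperplanes is rejected by one of them. It therefore suffices to construct a test.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=2k-2$, so that $2r+3=4k-1$. Choose $d\ge2$ with $\epsilon dk\ge\Delta+2$. By \eqref{eq:s} we have $s=dk+k-1$, and $\alpha=1/k-\epsilon$ satisfies
\[
\alpha s\ \le\ d+1-\epsilon dk\ \le\ d-\Delta-1 .
\]
Let $D\ge d+\kappa$ be arbitrary. Put $P=AM\log M$ for a large constant $A$, and choose a random prime $p\in[P,2P]$. Write the points of $\F_p^D$ as pairs $(x,b)$ with $x\in\F_p^{D-d}$ and $b\in\F_p^d$. For each of the $N=p^{D-d}\ge p^\kappa$ values of $x$, let $\mathcal{L}_x$ consist of the $M\le p$ functions
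\[
b\ \mapsto\ \ell_i(x,b)\bmod p .
\]
We store these families with Lemma~\ref{lem:many}. Given a query point $u$, we reduce it modulo $p$ to a pair $(x,b)$, and accept if some function in $\mathcal{L}_x$ vanishes at $b$.

We accept exactly when $p$ divides some $\ell_i(u)$. This always happens if $u$ lies on a hyperplane. Otherwise all $\ell_i(u)$ are nonzero integers of absolute value $M^{O(1)}$, and it happens with probability $O(M(\log M)/P)=O(1/A)\le1/2$. So we have a test. Its query time is $O(T(4N))$, and its space is
\[
N^{1+o(1)}p^{\alpha s}\ \le\ p^{D-\Delta-1+o(1)}\ =\ M^{D-\Delta-1+o(1)} .
\]
Hence $O(\log M)$ tests fit in space $O(M^{D-\Delta})$.
\end{proof}

The integers serve only as a way to reach $\F_p$. The same oracle stores any $p$ hyperplanes of $\F_p^D$ in space $O(p^{D-\Delta})$ and answers emptiness queries in time $O(T(p^{O(1)}))$, without the logarithmic overhead. Hardness of this finite field problem for constant query time is therefore enough to rule out oracles with constant query time.

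In the plane there are no spare coordinates from which to form $x$, so we use a second prime.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $d=2$ and $r=k-1$. Then $2r+3=2k+1$ and $s=k+1+\lfloor k/2\rfloor$, so $\alpha s<2$. Put
\[
\eta=\frac1{\kappa+1},\qquad P=M^\eta,\qquad Q=AM^{1-\eta}\log^2M
\]
for a large constant $A$. Choose independent random primes $p\in[P,2P]$ and $q\in[Q,2Q]$. For $x\in\F_q^2$, let $J_x=\{i:\ell_i(x)\equiv0\pmod q\}$. We mark $x$ as \textit{heavy} if $|J_x|>P$. For heavy $x$, let $\mathcal{L}_x$ be empty. For all other $x$, let it consist of the functions $\ell_i\bmod p$ with $i\in J_x$. There are $N=q^2$ families, and $N\ge M\ge p^\kappa$ for large $M$. We store them with Lemma~\ref{lem:many}. Given a query point $u$, we compute $x=u\bmod q$ and $b=u\bmod p$. We accept if $x$ is heavy or some function in $\mathcal{L}_x$ vanishes at $b$.

If $\ell_i(u)=0$, then $i\in J_x$ and we accept. Suppose that all $\ell_i(u)$ are nonzero. Then $\mathbb{E}|J_x|=O(M(\log M)/Q)=O(P/(A\log M))$, so $x$ is heavy with probability at most $1/4$ by Markov's inequality. If $x$ is not heavy, we accept only if some $\ell_i(u)$ is divisible by both $p$ and $q$. The probability of this event is $O(M\log^2M/(PQ))=O(1/A)\le1/4$. So we have a test. Including the marks, it uses space
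\[
N^{1+o(1)}p^{\alpha s}=M^{2-\eta(2-\alpha s)+o(1)} ,
\]
and the theorem follows with $\delta=\eta(2-\alpha s)/2$.
\end{proof}

Taking $D$ larger in the first proof, or $\eta$ smaller in the second, shows that both theorems hold even if the oracle only has to work for $\sigma\le n^\gamma$, for any fixed $\gamma>0$.

\section{Tight bounds for labeling schemes}
\label{sec:labels}

A \textit{labeling scheme} assigns a bit string, its label, to every vertex and every color. A deterministic decoder receives $n$, $\sigma$, the names of $v$ and $c$ and their two labels, and outputs an estimate of $\dist(v,c)$. Its running time is unrestricted. The scheme has \textit{exponents} $(\alpha,\tau)$ if every vertex label has at most $n^{o(1)}\sigma^\tau$ bits and the color labels together have at most $n^{1+o(1)}\sigma^\alpha$ bits.

In the oracles of \cite{Chechik,Probst}, a vertex keeps $O(k)$ words about its pivots, and every other stored entry belongs to a single color. They are thus schemes of stretch $4k-5$ with exponents $(1/k,0)$. The oracle of \cite{NS} is a scheme of stretch $2k-1$ with exponents $(1/k,1/k)$.

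\begin{theorem}\label{thm:labels}
Let $k\ge2$, $2k-1\le t<2k+1$ and $0\le\tau\le\alpha$. Unweighted undirected graphs have a labeling scheme with stretch $t$ and exponents $(\alpha,\tau)$ if and only if
\begin{equation}\label{eq:tradeoff}
(\lfloor k/2\rfloor+1)\,\alpha+(\lceil k/2\rceil-1)\,\tau\ \ge\ 1 .
\end{equation}
\end{theorem}

The theorem with $2k-1$ in place of $k$ shows that stretch below $4k-1$ and $\tau=0$ force $\alpha\ge1/k$. This is the bound of Theorem~\ref{thm:main}, now without a hypothesis. The upper bound in Theorem~\ref{thm:labels} is a routine interpolation between the constructions of \cite{Chechik} and \cite{NS}, and we prove it in the appendix.

\begin{lemma}\label{lem:upper}
If \eqref{eq:tradeoff} holds, there is a labeling scheme with stretch $2k-1$ and exponents $(\alpha,\tau)$. It also applies to weighted graphs whose distances fit in $O(\log n)$ bits.
\end{lemma}

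For the lower bound, we hide one random bit in each incidence. The vertex labels are too short to hold these bits, so each bit has to be repeated in the labels of all the colors of its hub.

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
By Lemma~\ref{lem:upper}, it suffices to show that no scheme exists when \eqref{eq:tradeoff} fails. Suppose that one does. The two coefficients in \eqref{eq:tradeoff} sum to $k$, so for some $\theta>0$ the pair $(\alpha+\theta,\tau+\theta)$ satisfies it with equality. Choose a rational $\tau'\in(\tau,\tau+\theta]$, and let $\alpha'$ be the rational number for which $(\alpha',\tau')$ gives equality. Then $\alpha'\ge\alpha+\theta\ge\tau'$. Write $\alpha'=d/s$ and $\tau'=e/s$ with positive integers $d,e,s$, and let $r=k-1$. The equality says precisely that $s$ is given by \eqref{eq:s}. We have
\[
d\ge e\ge1,\qquad\alpha s<d,\qquad\tau s<e,\qquad t<2r+3 .
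\]

Let $p$ be a large prime and $N=p^\kappa$. Partition $\F_p^d$ into $p^e$ parallel flats, and let each of $L_1,\dots,L_N$ be this partition. Fix the graph $G$ and the maps $\chi_x$ of Lemma~\ref{lem:graph}. Let $X=(X_{x,Z})$ consist of $Np^e$ independent uniform bits, one per incidence. Let $G_X$ be the subgraph that the lemma provides for the sublists $L'_x=\{Z:X_{x,Z}=1\}$. For $b\in Z$, the estimate of $\dist(v_x,\chi_x(b))$ in $G_X$ is less than $2r+3$ if and only if $X_{x,Z}=1$.

Apply the scheme to $G_X$. Let $Y$ be the tuple of the labels of $v_1,\dots,v_N$, and let $\Lambda_c$ be the label of the color $c$. Each vertex label has at most $p^{\tau s+o(1)}=o(p^e)$ bits. For large $p$ we get $\Ent(Y)\le Np^e/2$, and therefore $\Ent(X\mid Y)\ge Np^e/2$. For $c\in\Omega$, define
\[
I_c=\{(x,Z):\ c=\chi_x(b)\text{ for some }b\in Z\} .
\]
By running the decoder, we can recover $X_{I_c}$ from $Y$ and $\Lambda_c$. Hence $\Ent(\Lambda_c)\ge\Ent(X_{I_c}\mid Y)$. Since each $\chi_x$ is injective, each incidence lies in exactly $p^{d-e}$ of the sets $I_c$. Shearer's inequality now gives
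\[
\sum_{c\in\Omega}\Ent(\Lambda_c)\ \ge\ p^{d-e}\,\Ent(X\mid Y)\ \ge\ Np^d/2 .
\]
A string of length $j$ has a prefix-free encoding of length $2j+1$, so $\Ent(\Lambda_c)\le2\,\mathbb{E}|\Lambda_c|+1$. As $|\Omega|=p^s\le N$, the expected total length of the color labels is $\Omega(Np^d)$. The scheme promises at most $n^{1+o(1)}\sigma^\alpha=Np^{\alpha s+o(1)}$ bits, and $\alpha s<d$. This is a contradiction for large $p$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:upper}}

\begin{proof}
We use the hierarchy of Thorup and Zwick \cite{TZ} with two sampling rates. Call $i\in\{0,\dots,k-1\}$ a \textit{vertex level} if $i\ge1$ and $i\equiv k\pmod2$, and a \textit{color level} otherwise. There are $\lceil k/2\rceil-1$ vertex levels and $\lfloor k/2\rfloor+1$ color levels. The latter include $0$ and $k-1$. Let $\rho_i=\sigma^\tau$ on vertex levels and $\rho_i=\sigma^\alpha$ on color levels. By \eqref{eq:tradeoff}, $\prod_i\rho_i\ge\sigma$.

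Let $A_0=V$. For $i\le k-2$, form $A_{i+1}$ by keeping each vertex of $A_i$ independently with probability $1/\rho_i$, and put
\[
B_i(v)=\{w\in A_i:\dist(v,w)<\dist(v,A_{i+1})\} .
\]
Let $B_{k-1}(v)=A_{k-1}$. The pivot $p_i(v)$ is a vertex of $A_i$ nearest to $v$, if one is reachable, and $p_0(v)=v$. For $i\le k-2$, the event $|B_i(v)|\ge j$ requires that the $j$ vertices of $A_i$ nearest to $v$ all be discarded, which has probability at most $(1-1/\rho_i)^j$. Also, $\mathbb{E}|A_{k-1}|\le n\sigma^{\alpha-1}$. We can therefore fix a hierarchy in which $|B_i(v)|=O(\rho_i\log n)$ for all $v$ and all $i\le k-2$, and $|A_{k-1}|=O(n\sigma^{\alpha-1})$.

The label of a vertex $v$ lists a set $W(v)$ with distances to $v$. This set consists of the pivots of $v$ and the sets $B_i(v)$ for all vertex levels $i$. The label of a color $c$ lists a set $W(c)$ with distances to $V_c$. This set consists of
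\begin{itemize}
\item the pivots of all $u\in V_c$,
\item the sets $B_i(u)$ for all $u\in V_c$ and all color levels $i$, and
\item all vertices $v$ for which $B_0(v)$ meets $V_c$.
\end{itemize}
A vertex label has $O(\sigma^\tau\log n)$ entries. The set $A_{k-1}$ is listed at most once per color, and the last item contributes at most $\sum_v|B_0(v)|$ entries over all colors. So the color labels have $O(n\sigma^\alpha\log n)$ entries in total.

The decoder returns the minimum of $\dist(v,w)+\dist(w,c)$ over $w\in W(v)\cap W(c)$, or $\infty$ if there is no such $w$. This is never less than $\dist(v,c)$. For the upper bound, let $u\in V_c$ be nearest to $v$, and assume that $\delta=\dist(v,u)$ is finite. Put $(x_i,y_i)=(u,v)$ if $i\equiv k\pmod2$ and $(x_i,y_i)=(v,u)$ otherwise, so that $x_{i+1}=y_i$. We have $\dist(x_0,A_0)=0$. If $\dist(x_i,A_i)\le i\delta$ and $p_i(x_i)\notin B_i(y_i)$, then $i\le k-2$ and
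\[
\dist(x_{i+1},A_{i+1})\le\dist(y_i,p_i(x_i))\le(i+1)\delta .
\]
Hence there is an $i\le k-1$ for which $w=p_i(x_i)$ lies in $B_i(y_i)$ and is within distance $i\delta$ of $x_i$. This vertex satisfies $\dist(v,w)+\dist(w,c)\le(2i+1)\delta\le(2k-1)\delta$.

If $x_i=v$, then $i$ is a color level, and $w$ is a pivot of $v$ in $B_i(u)$. If $x_i=u$ and $i\ge1$, then $i$ is a vertex level, and $w$ is a pivot of $u$ in $B_i(v)$. In both cases $w\in W(v)\cap W(c)$. In the remaining case, $i=0$ and $u\in B_0(v)$. Then $v$ itself lies in $W(v)\cap W(c)$, and the decoder returns the exact distance.
\end{proof}

\end{document}
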